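\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wt}{\widetilde}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The exact range of the third Hilbert coefficient]{Ratliff-Rush filtration and the exact range of the third Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 13D40, 13A30}
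\keywords{Cohen-Macaulay local rings, Hilbert coefficients, integrally closed ideals, Ratliff-Rush filtration, reduction number}

\begin{document}
\begin{abstract}
For $\m$-primary ideals $I$ of Cohen-Macaulay local rings $(R,\m)$ of dimension $d\geq 3$, we find all the values that $e_3(I)$ can take when $e_2(I)$ is given. For integrally closed ideals, we find all the values of $e_3(I)$ when $\delta=e_2(I)-e_1(I)+e_0(I)-\ell(R/I)$ is given. If $\delta=\binom a2+\binom b2+\binom c2+\tau$ is the greedy expansion, these are precisely the integers not exceeding $\binom{a+1}3+\binom{b+1}3+\binom{c+1}3+\binom{\tau+1}2$. This gives an optimal form of bounds of Saloni and Yadav. We describe the boundary case through the Ratliff-Rush filtration in every dimension. For ideals of reduction number at most $r$, we find the optimal bound up to an additive constant depending only on $r$.
\end{abstract}
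\maketitle

\section{Introduction}
Narita \cite{na} showed that the second Hilbert coefficient of an $\m$-primary ideal $I$ in a Cohen-Macaulay local ring $(R,\m)$ is non-negative. For integrally closed $I$, Itoh \cite{itoh} strengthened this to $e_2(I)\geq e_1(I)-e_0(I)+\ell(R/I)$. The third coefficient can have either sign, but it cannot be large when one of these inequalities is close to an equality. The aim of this paper is to determine exactly how large it can be.

In what follows, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$ whose residue field $k$ is infinite, $I$ is an $\m$-primary ideal, and $J$ is a minimal reduction of $I$. The ring need not contain a field. The Hilbert coefficients and the reduction number are given by
$$\ell(R/I^{n+1})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i}\quad(n\gg0),\qquad r_J(I)=\min\{n\mid I^{n+1}=JI^n\}.$$
We abbreviate
$$g(I)=e_1(I)-e_0(I)+\ell(R/I)\quad\text{and}\quad\delta(I)=e_2(I)-g(I).$$
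The first number is the sectional genus of $I$. The Ratliff-Rush filtration consists of the ideals $\wt{I^n}=\bigcup_{i\geq0}(I^{n+i}:I^i)$. Following Puthenpurakal \cite{put}, it \emph{behaves well} modulo a superficial element $x$ if $\wt{I^n}R'=\wt{I^nR'}$ for all $n$, where $R'=R/(x)$. For a superficial sequence, this is required at each step.

Let $d\geq3$. Puthenpurakal \cite{put} proved that $e_2(I)=0$ forces $e_3(I)\leq0$, and Mafi and Naderi \cite{mn} reached the same conclusion for $e_2(I)\leq1$. The work closest to ours is that of Saloni and Yadav. They proved in \cite[Theorem 1.2]{sy} that an integrally closed ideal satisfies
\begin{equation}\label{eq:SY}
e_3(I)\leq\frac{r_J(I)-1}2\,\delta(I),\qquad e_3(I)\leq\frac{g(I)}2\,\delta(I),\qquad e_3(I)\leq\frac{e_2(I)-1}2\,\delta(I).
\end{equation}
When $d=3$, they showed that equality in any of these makes the Ratliff-Rush filtration behave well. In \cite{sy2} they obtained $e_3(I)\leq e_2(I)(e_2(I)-1)$ for arbitrary $I$, and they studied boundary cases in higher dimension assuming $e_4(I)=\dots=e_d(I)=0$. Priya and Sahoo \cite{ps} recently examined the cases $\delta(I)\leq1$. The motivation of \cite{sy} was Rossi's conjecture $r_J(I)\leq g(I)+1$, which Kumashiro \cite{ku} has since proved in equicharacteristic zero. Here we are concerned with the bounds on $e_3(I)$ themselves.

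Every integer $n\geq0$ has a \emph{greedy expansion}
\begin{equation}\label{eq:greedy}
n=\binom a2+\binom b2+\binom c2+\tau,\qquad\tau\geq0,
\end{equation}
in which first $a$, then $b$, then $c$ is as large as possible. By convention, $a$, $b$ or $c$ is $0$ if nothing is left to expand at that stage. If $\tau>0$, then $\tau<c\leq b\leq a$. Define
$$\Psi(n)=\binom a3+\binom b3+\binom c3+\binom\tau2.$$
For $n=0,1,\dots,10$ the values are $0,0,0,1,1,1,4,4,4,5,10$, and $\Psi(n)\sim\frac{\sqrt2}3n^{3/2}$.

\begin{theorem}\label{thm:main}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq3$ and $I$ an $\m$-primary ideal.
\begin{enumerate}
\item We have $e_3(I)\leq\Psi(e_2(I))$.
\item If $I$ is integrally closed, then $e_3(I)\leq\delta(I)+\Psi(\delta(I))$.
\end{enumerate}
Conversely, fix $d\geq3$ and $n\geq0$. Every integer $\leq\Psi(n)$ equals $e_3(I)$ for some $R$ and $I$ with $e_2(I)=n$. Every integer $\leq n+\Psi(n)$ equals $e_3(\m)$ for some $R$ with $\delta(\m)=n$.
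\end{theorem}

Part (2) implies $e_3(I)\leq\frac{g(I)+1}3\delta(I)$, which in turn implies the last two inequalities of \eqref{eq:SY}; see Corollary \ref{cor:simple}. Part (1) replaces the quadratic bound of \cite{sy2}, for ideals, by the best possible one.

The boundary case can be described in all dimensions. Let $\wt h_I(z)$ denote the numerator of the Hilbert series of the Ratliff-Rush filtration.

\begin{theorem}\label{thm:boundary}
Let $d\geq3$, let $I$ be integrally closed, and expand $\delta(I)$ as in \eqref{eq:greedy}. Put
\begin{gather*}
\theta(z)=z^{a+1}+z^{b+1}+z^{c+1}+z^{\tau+1}(z-1),\\
\epsilon_j=\binom{a+1}j+\binom{b+1}j+\binom{c+1}j+\binom{\tau+1}{j-1},
\end{gather*}
so that $\epsilon_3=\delta(I)+\Psi(\delta(I))$. The following are equivalent.
\begin{enumerate}
\item $e_j(I)=\epsilon_j$ for $3\leq j\leq d$.
\item $\wt h_I(z)-\theta(z)$ has degree at most two.
\item $e_3(I)=\epsilon_3$, and the Ratliff-Rush filtration behaves well modulo a superficial sequence of length $d-2$.
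\end{enumerate}
If they fail, then the least $j\geq3$ with $e_j(I)\neq\epsilon_j$ satisfies $(-1)^j(e_j(I)-\epsilon_j)>0$.
\end{theorem}

The bound in Theorem \ref{thm:main}(2) does not involve $g(I)$. The next result shows that, outside a short interval of values, knowing $g(I)$ cannot improve it.

\begin{theorem}\label{thm:genus}
Fix $d\geq3$ and expand $\delta\geq0$ as in \eqref{eq:greedy}. There is an integrally closed ideal $I$ with $\delta(I)=\delta$ and $g(I)=g$ if and only if $g\geq a+b+\min\{c,1\}$. For every $g\geq a+b+c+\min\{\tau,1\}$, there is such an ideal with $e_3(I)=\delta+\Psi(\delta)$.
\end{theorem}

Finally we sharpen the first inequality of \eqref{eq:SY}. Let $M_r(\delta)$ be the largest value of $\sum_{n\geq2}\binom n2\dim_kE_{n+1}$ among the standard graded $k$-algebras $E$ with $E_{r+1}=0$ and $\sum_{n\geq2}(n-1)\dim_kE_{n+1}=\delta$. By Macaulay's theorem \cite[Theorem 4.2.10]{bh}, this number is computable and independent of $k$.

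\begin{theorem}\label{thm:red}
Let $d\geq3$ and $r\geq4$. There is a constant $\beta_r$ depending only on $r$, with $\beta_4=0$, such that
$$e_3(I)\leq M_r(\delta(I))+\beta_r$$
for every integrally closed $I$ with $r_J(I)\leq r$. For each $\delta\geq0$, some such ideal has $\delta(I)=\delta$ and $e_3(I)=M_r(\delta)$. Moreover, as $\delta\to\infty$,
$$M_r(\delta)=\frac{r-1}2\,\delta-(1+o(1))\,\frac{r-3}{2\,(r-1)!}\Big(\frac{r!\,\delta}{r-2}\Big)^{1-1/r}.$$
\end{theorem}

Two finer questions remain open. We do not find the maximum of $e_3(I)$ for the at most $c=O(\delta^{1/8})$ values of $g$ between the two thresholds of Theorem \ref{thm:genus}. For $r\geq5$, Theorem \ref{thm:red} determines the maximum only up to $\beta_r$.

Section \ref{sec:notation} fixes notation and recalls standard facts. Section \ref{sec:RR} establishes restrictions on the lengths of $\wt{I^{n+1}}/J\wt{I^n}$ in a generic two-dimensional section. Its last result, Theorem \ref{thm:three}, is where the third dimension is used. Theorems \ref{thm:main} and \ref{thm:boundary} are proved in Section \ref{sec:bounds}, and Theorems \ref{thm:genus} and \ref{thm:red} in Section \ref{sec:applications}.

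\section{Notation}\label{sec:notation}
{\bf I.} Set $\wt{I^n}=R$ for $n\leq0$. Recall that $\wt I$ lies in the integral closure of $I$, that $\wt{I^n}=I^n$ for $n\gg0$, and that
$$\wt{I^{n+1}}:J=\wt{I^{n+1}}:x=\wt{I^n}$$
for every superficial element $x$; see \cite{rv}. Thus
$$\wt h_I(z)=(1-z)^{d+1}\sum_{n\geq0}\ell(R/\wt{I^{n+1}})z^n$$
is a polynomial, and its coefficient at $(z-1)^i$ is $e_i(I)$ for $i\leq d$.

{\bf II.} Let $d\geq2$, $\cR=R[It]$ and $X=\Proj\cR$. Then $H^0(\cO_X(n))=\wt{I^n}$ for all $n\in\mathbb Z$. For $i>0$, the module $H^i(\cO_X(n))$ has finite length and vanishes for $n\gg0$. The generators of $J$ give a cover of $X$ by $d$ affine open sets, so $H^d$ vanishes on coherent sheaves.

Let $d\geq3$, let $x$ be superficial, and mark with a prime the objects attached to $R'=R/(x)$. Put $C_n=\wt{I'^n}/\wt{I^n}R'$. The exact sequence $0\to\cO_X(-1)\xrightarrow{xt}\cO_X\to\cO_{X'}\to0$ gives
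\begin{multline}\label{eq:les}
0\to C_n\to H^1(\cO_X(n-1))\to H^1(\cO_X(n))\to H^1(\cO_{X'}(n))\\
\to H^2(\cO_X(n-1))\to H^2(\cO_X(n))\to\cdots.
\end{multline}
In particular, all $C_n$ vanish if and only if all $H^1(\cO_X(n))$ do. By induction on $d$, the filtration behaves well modulo a superficial sequence of length $d-2$ if and only if $H^i(\cO_X(n))=0$ for $1\leq i\leq d-2$ and all $n$; compare \cite[Theorem 4.5]{put}. So this property is independent of the sequence, and is unaffected by the faithfully flat extensions used below. From $\wt{I^{n+1}}:x=\wt{I^n}$ we also get
\begin{equation}\label{eq:hstep}
\wt h_I(z)=\wt h_{I'}(z)+(1-z)^d\sum_{n\geq0}\ell(C_{n+1})z^n.
\end{equation}

{\bf III.} Let $d\geq3$ and $J=(a_1,\dots,a_d)$. Let $S$ be the localization of $\widehat R[\zeta_1,\dots,\zeta_d]$ at the extension of $\m$, and put $x=\sum\zeta_ia_i$. Then $x$ is superficial for $IS$, and we call $S/(x)$ the \emph{generic section} of $R$. By the theorem of Itoh \cite[Theorem 1]{it} and Hong and Ulrich \cite[Theorem 2.1]{hu}, the integral closure of $JS/(x)$ is $\overline JS/(x)$. Hence $IS/(x)$ is integrally closed if $I$ is. The ideal $JS/(x)$ is a minimal reduction of $IS/(x)$, with reduction number at most $r_J(I)$. The colengths of $I$ and $J$ are unchanged.

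Taking generic sections repeatedly gives rings $R=R_d,R_{d-1},\dots,R_2$ with $\dim R_j=j$. Let $\Delta_j\geq0$ be the number $\sum_n\ell(C_n)$ for the passage from $R_j$ to $R_{j-1}$. By {\bf II}, the Ratliff-Rush filtration of $I$ behaves well modulo a superficial sequence of length $d-2$ if and only if $\Delta_3=\dots=\Delta_d=0$. We write
$$v_n=\ell\big(\wt{I^{n+1}R_2}\big/J\,\wt{I^nR_2}\big)\qquad(n\geq0).$$

{\bf IV.} We put $n_+=\max\{n,0\}$. A sequence $w=(w_i)_{i\geq1}$ of non-negative integers, almost all zero, is called \emph{$j$-connected} if $\min\{w_i,j\}$ is non-increasing in $i$.

\section{Connectedness of the Ratliff-Rush filtration}\label{sec:RR}
We show that $(v_n)_{n\geq1}$ is always $2$-connected, and that it is $3$-connected when $\Delta_3$ is small. The first statement is modelled on known properties of the spectrum of a reflexive sheaf or of a space curve; see \cite{ha,sc}. We need it for a slightly wider class of filtrations.

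\begin{definition}
Let $\dim R=2$. A family $\cF=\{F_n\}_{n\geq0}$ of ideals of finite colength is \emph{saturated} if $IF_n\subseteq F_{n+1}$ and $F_{n+1}:J=F_n$ for all $n\geq0$, and $F_{n+1}=I^nF_1$ for $n\gg0$. We put $v_n(\cF)=\ell(F_{n+1}/JF_n)$.
\end{definition}

The Ratliff-Rush filtration is saturated. Write $J=(x_1,x_2)$, and let the polynomial ring $T=R[X_1,X_2]$ act on $R[t]$ through $X_i\mapsto x_it$.

\begin{lemma}\label{lem:Q}
Let $\dim R=2$ and let $\cF$ be saturated. Let $s\geq0$ and let $K$ be an ideal with $JF_s\subseteq K\subseteq F_{s+1}$. Then $Q=\bigoplus_{n\geq1}F_{s+n}/J^{n-1}K$ is either zero or a Cohen-Macaulay $T$-module whose only associated prime is $\m T$. Moreover,
$$(1-z)^2\sum_{n\geq1}\ell(Q_n)z^n=\ell(F_{s+1}/K)\,z+\sum_{i\geq2}v_{s+i-1}(\cF)\,z^i.$$
\end{lemma}
\begin{proof}
The module $Q$ is finitely generated and is killed by a power of $\m$. The right side of the formula is the Hilbert series of $Q/(X_1,X_2)Q$. So it suffices to show that $X_1,X_2$ is a regular sequence on $Q$, that is, that the first Koszul homology vanishes.

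Let $n\geq1$ and $\alpha,\beta\in F_{s+n}$ with $x_1\alpha+x_2\beta\in J^nK$. After changing $\alpha$ and $\beta$ by elements of $J^{n-1}K$, we may assume $x_1\alpha+x_2\beta=0$. Then $(\alpha,\beta)=(x_2\gamma,-x_1\gamma)$ with $\gamma\in F_{s+n}:J=F_{s+n-1}$. If $n\geq2$, the cycle is a boundary. If $n=1$, it is zero because $JF_s\subseteq K$.
\end{proof}

For $d\geq3$, apply the lemma to the Ratliff-Rush filtration in $R_2$ with $s=0$ and $K=JR_2$. This gives the known formula
\begin{equation}\label{eq:h2}
\wt h_{IR_2}(z)=e_0(I)+(z-1)\sum_{n\geq0}v_nz^n.
\end{equation}
Together with \eqref{eq:hstep} it yields the following identities, on which the arguments of \cite{sy} also rest:
\begin{equation}\label{eq:e}
e_1(I)=\sum_{n\geq0}v_n,\qquad e_2(I)=\sum_{n\geq1}nv_n,\qquad e_3(I)=\sum_{n\geq2}\binom n2v_n-\Delta_3.
\end{equation}
If $I$ is integrally closed, then $v_0=e_0(I)-\ell(R/I)$, and so
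\begin{equation}\label{eq:gdelta}
g(I)=\sum_{n\geq1}v_n,\qquad\delta(I)=\sum_{n\geq2}(n-1)v_n.
\end{equation}

Part (2) of the next result is related to the solution of Sally's conjecture by Rossi and Valla \cite{rv1} and Wang \cite{wa}. As there, the proof begins by generating everything with the powers of one element.

\begin{proposition}\label{prop:two}
Let $\dim R=2$, let $\cF$ be saturated, and let $s\geq1$.
\begin{enumerate}
\item If $v_s(\cF)=0$, then $v_n(\cF)=0$ for all $n\geq s$.
\item If $v_s(\cF)=1$, then $v_n(\cF)\leq1$ and $F_{n+1}=IF_n$ for all $n\geq s$.
\end{enumerate}
In particular, $(v_n(\cF))_{n\geq1}$ is $2$-connected.
\end{proposition}
\begin{proof}
Consider the finitely generated $T$-modules
$$W_0=\bigoplus_{n\geq0}J^nF_st^n\ \subseteq\ M=\bigoplus_{n\geq0}I^nF_st^n\ \subseteq\ N=\bigoplus_{n\geq0}F_{s+n}t^n.$$
Since $s\geq1$, the modules $M$ and $N$ agree in large degrees. By Lemma \ref{lem:Q} with $K=JF_s$, the module $Q=N/W_0$ satisfies
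\begin{equation}\label{eq:Qn}
\ell(Q_n)=\sum_{i\geq1}(n+1-i)_+\,v_{s+i-1}(\cF).
\end{equation}
If $IF_s=JF_s$, then $M=W_0$. In that case $Q_n=0$ for $n\gg0$, and so $v_n(\cF)=0$ for all $n\geq s$. This proves (1).

Now let $v_s(\cF)=1$. By what we just saw, $IF_s\neq JF_s$. Hence there are $y\in I$ and $u\in F_s$ with
$$F_{s+1}=IF_s=JF_s+(yu),\qquad\m yu\subseteq JF_s.$$
Put $W_j=\sum_{i=0}^j(yt)^iW_0$. Then $(It)W_j\subseteq W_{j+1}$, so $W_j=M$ for $j\gg0$. For $j\geq1$, the module $W_j/W_{j-1}$ is generated by $(yt)^ju$ and killed by $\m$. It is therefore a quotient of $k[X_1,X_2](-j)$.

Let $l=\sum_{n\geq s}v_n(\cF)$. We claim that $W_l$ and $M$ agree in large degrees. If not, the support of $M/W_l$ contains a prime $(\m,f)T$, where $f$ is a form whose image $\bar f\in k[X_1,X_2]$ is irreducible. By Lemma \ref{lem:Q}, $f$ is regular on $Q$. Hence $M/(W_0+fM)$, which agrees with $Q/fQ$ in large degrees, has length $l\deg f$ in each large degree. It is filtered with factors
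$$G_j=(W_j+fM)/(W_{j-1}+fM),\qquad j\geq1.$$
Up to a shift, $G_j$ is a quotient of the one-dimensional domain $k[X_1,X_2]/(\bar f)$. So its Hilbert polynomial is $\deg f$ or $0$, and the first case occurs for exactly $l$ indices. Multiplication by $yt$ maps $G_j$ onto $G_{j+1}$, so these indices are $1,\dots,l$. Thus $M/(W_l+fM)$ vanishes in large degrees. This contradicts Nakayama's lemma at $(\m,f)T$, and the claim follows.

The claim gives
\begin{equation}\label{eq:Qle}
\ell(Q_n)\leq\sum_{j=1}^l(n+1-j)\qquad(n\gg0).
\end{equation}
List each $i\geq1$ exactly $v_{s+i-1}(\cF)$ times, as $i_1\leq\dots\leq i_l$. By (1) we have $i_j\leq j$. On the other hand, \eqref{eq:Qn} and \eqref{eq:Qle} give $\sum i_j\geq\sum j$. Therefore $i_j=j$ for all $j$, which says that $v_n(\cF)\leq1$ for $n\geq s$.

It also follows that \eqref{eq:Qle} is an equality. This forces $W_j/W_{j-1}\cong k[X_1,X_2](-j)$ for $1\leq j\leq l$. So $W_l/W_0$ has the same Hilbert function as $Q$. Hence $W_l=M=N$, which is the remaining assertion.
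\end{proof}

In the next proof, a long final string of ones in $(v_n)$ produces a surface in $\mathbb P^3$ inside the blow-up. Removing that surface lowers each nonzero $v_n$ by one. The surface is found from the top cohomology, in the spirit of Hartshorne's unstable planes \cite{ha}.

\begin{theorem}\label{thm:three}
Let $d\geq3$ and $0\leq q<p$. Suppose that $v_n=1$ for $q<n\leq p$ and $v_n=0$ for $n>p$. If $\Delta_3\leq p-q-2$, then $(v_n)_{n\geq1}$ is $3$-connected.
\end{theorem}
\begin{proof}
Replace $R$ by the three-dimensional ring $S$ used to pass from $R_3$ to $R_2$. Then $R'=R/(x)=R_2$ and $J=(x,x_1,x_2)$, and $k$ now denotes the residue field of this ring. Note that $p\geq q+2$.

\emph{Step 1: cohomology.} Since $\Delta_3\leq p-q-2$, one of $C_{q+1},\dots,C_{p-1}$ is zero. Proposition \ref{prop:two}(2) gives $\wt{I'^{n+1}}=I'\wt{I'^n}$ for $n\geq q+1$. In this range, therefore, $C_n=0$ implies $C_{n+1}=0$. Hence $C_n=0$ for $n\geq p-1$. By \eqref{eq:les} and descending induction,
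\begin{equation}\label{eq:H1}
H^1(\cO_X(n))=0\qquad(n\geq p-2).
\end{equation}
The Koszul sequence $0\to\cO_{X'}(n-1)\to\cO_{X'}(n)^2\to\cO_{X'}(n+1)\to0$ shows that, for $n\geq0$,
$$v_n=\ell(H^1(\cO_{X'}(n-1)))-2\ell(H^1(\cO_{X'}(n)))+\ell(H^1(\cO_{X'}(n+1))).$$
Thus $\ell(H^1(\cO_{X'}(n)))=\sum_{i>n}(i-n)v_i$. This is $0$ for $n\geq p$, is $1$ for $n=p-1$, and is $3$ for $n=p-2$. For $n\geq p-2$ we have exact sequences
$$0\to H^1(\cO_{X'}(n))\to H^2(\cO_X(n-1))\to H^2(\cO_X(n))\to0.$$
Consequently
\begin{equation}\label{eq:H2}
\begin{gathered}
H^2(\cO_X(n))=0\quad(n\geq p-1),\\
H^2(\cO_X(p-2))\cong k,\qquad\ell(H^2(\cO_X(p-3)))=4.
\end{gathered}
\end{equation}

\emph{Step 2: a surface in $\mathbb P^3$.} Let $L$ be the kernel of the multiplication map
$$\cR_1\longrightarrow\Hom_R\big(H^2(\cO_X(p-3)),H^2(\cO_X(p-2))\big).$$
By \eqref{eq:H2}, $\cR_1/L$ is a $k$-vector space of dimension at most four. Put $\mathfrak a=\m\cR+L\cR$. Then $\cR/\mathfrak a$ is a quotient of a polynomial ring $U$ in four variables over $k$. It is a proper quotient, since its dimension is at most three. Taking out a greatest common divisor, write $\cR/\mathfrak a=U/f\mathfrak b$, where $f$ is a nonzero form and $\mathfrak b$ lies in no prime of height one.

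Let $Y$, $P$ and $Z$ be the closed subschemes of $X$ given by $U/f\mathfrak b$, $U/(f)$ and $U/\mathfrak b$. Then $\dim Z\leq1$, and there is an exact sequence
\begin{equation}\label{eq:ZYP}
0\to\cO_Z(-\deg f)\to\cO_Y\to\cO_P\to0.
\end{equation}
Hence $H^2(\cO_P(n))\cong H^2(\cO_Y(n))$. As $H^2$ is right exact, this module is
$$H^2(\cO_X(n))\big/\big(\m H^2(\cO_X(n))+LH^2(\cO_X(n-1))\big).$$
By \eqref{eq:H2} and the choice of $L$, it is nonzero for $n=p-2$ and zero for $n=p-1$. But $H^2(\cO_P(n))$ is dual to $(U/(f))_{\deg f-4-n}$. Therefore $\deg f=p+2$.

The ring $A=U/(f)$ is a three-dimensional Cohen-Macaulay quotient of $\cR$. The elements $xt,x_1t,x_2t$ form a system of parameters of $A$, hence a regular sequence. The quotient of $A$ by this sequence has dimension one in each of the degrees $0,\dots,p+1$, and it vanishes in higher degrees.

\emph{Step 3: $Z$ does not meet $X'$.} Let $\cK$ be the ideal sheaf of $P$ in $X$. We have $H^0(\cO_P(n))=A_n$, so $H^0(\cO_X(n))\to H^0(\cO_P(n))$ is onto. Also $H^1(\cO_P(n))=0$. Therefore $H^i(\cK(n))\subseteq H^i(\cO_X(n))$ for $i=1,2$. By \eqref{eq:H1} and \eqref{eq:H2},
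$$H^1(\cK(n-1))=H^2(\cK(n-2))=0\qquad(n\geq p+1).$$
The exact Koszul complex
$$0\to\cK(n-2)\to\cK(n-1)^3\to\cK(n)^3\to\cK(n+1)\to0$$
then shows that $H^0(\cK(n))^3\to H^0(\cK(n+1))$ is onto for $n\geq p+1$. So $\cK(p+1)$ is globally generated. By \eqref{eq:ZYP}, so is its quotient $\cO_Z(-1)$. This is impossible if $Z$ contains an integral curve, since $\cO(-1)$ has negative degree on such a curve. Thus $Z$ is finite.

Cohomology commutes with flat base change, so $L$ is extended from $\widehat{R_3}$. Hence $Z$ is obtained, by adjoining the variables $\zeta_i$, from a finite subscheme of the blow-up of $I\widehat{R_3}$. At each point of that subscheme some $a_it$ is nonzero. So the generic combination $xt=\sum\zeta_ia_it$ vanishes nowhere on $Z$. In other words, $Z\cap X'=\emptyset$.

\emph{Step 4: the residual filtration.} Let $A'=A/(xt)$ and $P'=\Proj A'\subseteq X'$. Let $\cK'$ be the ideal sheaf of $P'$ in $X'$. By Step 3 and \eqref{eq:ZYP}, we have $\cK'=\mathfrak a\cO_{X'}$. Since $\m\cR_1\subseteq L$, the sheaf $\cK'(1)$ is generated by the sections in $L$.

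Put $F_n=H^0(\cK'(n))$. As $A'$ has depth two, we have $H^0(\cO_{P'}(n))=A'_n$. This gives an exact sequence of graded modules
\begin{equation}\label{eq:F}
0\to\bigoplus_{n\geq0}F_n\to\bigoplus_{n\geq0}\wt{I'^n}\to A'\to0.
\end{equation}
We check that $\cF=\{F_n\}$ is saturated. Clearly $F_n$ has finite colength and $I'F_n\subseteq F_{n+1}$. Global generation of $\cK'(1)$ gives $F_{n+1}=I'^nF_1$ for $n\gg0$. If $\gamma J'\subseteq F_{n+1}$, then $\gamma\in\wt{I'^n}$, and its image in $A'_n$ is killed by the regular element $x_1t$. So $\gamma\in F_n$.

Since $x_1t,x_2t$ is a regular sequence on $A'$, the sequence \eqref{eq:F} stays exact modulo these elements. Hence $v_n(\cF)=v_n-1$ for $0\leq n\leq p$, and $v_n(\cF)=0$ for $n>p$. By Proposition \ref{prop:two}, $(v_n(\cF))_{n\geq1}$ is $2$-connected. Therefore $(v_n)_{n\geq1}$ is $3$-connected.
\end{proof}

\section{Optimal bounds for $e_3(I)$}\label{sec:bounds}
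We first solve the numerical problem posed by \eqref{eq:e}. For a sequence $w=(w_i)_{i\geq1}$ as in Section \ref{sec:notation}, put
$$|w|=\sum_iiw_i,\qquad\psi(w)=\sum_i\binom i2w_i.$$
Let $[s]$ be the sequence consisting of $s$ ones followed by zeros, with $[s]=0$ for $s\leq0$. For $s\geq0$ we have $|[s]|=\binom{s+1}2$ and $\psi([s])=\binom{s+1}3$.

Let $\gamma^0(0)=0$. For $n>0$, let $\gamma^0(n)$ have a one in position $n$ and zeros elsewhere. For $j\geq1$, write
\begin{equation}\label{eq:sm}
n=\binom{s+1}2+m,\qquad0\leq m\leq s,
\end{equation}
and put $\gamma^j(n)=[s]+\gamma^{j-1}(m)$. Finally set $\psi_j(n)=\psi(\gamma^j(n))$. In the notation of \eqref{eq:greedy},
$$\gamma^3(n)=[a-1]+[b-1]+[c-1]+\gamma^0(\tau)\quad\text{and}\quad\psi_3(n)=\Psi(n).$$

\begin{lemma}\label{lem:greedy}
Let $|w|=n>0$, and let $s,m$ be as in \eqref{eq:sm}. Let $p$ be the last index with $w_p\geq1$. Let $q$ be the last index with $w_q\geq2$, or $0$ if there is none.
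\begin{enumerate}
\item If $w$ is $2$-connected and $p<s$, then $\psi(w)<\psi_j(n)$ for every $j\geq1$.
\item If $w$ is $j$-connected, then $\psi(w)\leq\psi_j(n)$, with equality only for $w=\gamma^j(n)$.
\item If $w$ is $2$-connected but not $3$-connected, and $\psi(w)\geq\Psi(n)$, then $\psi(w)-\Psi(n)\leq p-q-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is $j$-connected with $j\geq1$, then $w=[p]+w'$, where $w'$ is $(j-1)$-connected. In that case $p\leq s$ and $|w'|=m+\sum_{i=p+1}^si$.

(1) Here $w'\neq0$, so $1\leq q<s$. The sequence $w'-[q]$ is non-negative and vanishes beyond position $q$. Therefore
$$2\psi(w')\leq2\binom{q+1}3+(q-1)\Big(|w'|-\binom{q+1}2\Big)=(q-1)|w'|-\binom{q+1}3.$$
It follows that
\begin{align*}
2\binom{s+1}3-2\psi(w)&\geq\sum_{i=p+1}^si(i-q)-(q-1)m+\binom{q+1}3\\
&\geq s(s-q)-(q-1)m+\binom{q+1}3.
\end{align*}
Recall that $\psi_j(n)=\binom{s+1}3+\psi_{j-1}(m)$. If $m\leq2$, the last expression is at least $3-q+\binom{q+1}3>0$, and we are done. If $m\geq3$, then $\psi_{j-1}(m)>0$, so it suffices to show that the expression is non-negative. Since $m\leq s$ and $s\geq q+1$, it is at least
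$$s(s+1-2q)+\binom{q+1}3\geq(q+1)(2-q)+\binom{q+1}3=\frac{(q+1)(q-3)(q-4)}6\geq0.$$

(2) The assertion is trivially true for $n=0$ as well. We use induction on $j$. For $j=0$ it follows from $\binom{i+i'}2>\binom i2+\binom{i'}2$ for $i,i'\geq1$. Let $j\geq1$. If $p=s$, apply the induction hypothesis to $w'$. If $p<s$ and $j\geq2$, apply (1).

It remains to treat $p<s$ and $j=1$. View $w'$ as a partition with $w'_i$ parts equal to $i$. All its parts are at most $p$. Compare it with the partition of the same number with parts $m,p+1,\dots,s$. In the latter, the sum of the $i$ largest parts exceeds $ip$ for $1\leq i\leq s-p$, and equals $|w'|$ for $i>s-p$. So the latter strictly dominates $w'$. By strict convexity (Karamata's inequality),
$$\psi(w')<\binom m2+\sum_{i=p+1}^s\binom i2.$$
That is, $\psi(w)<\psi_1(n)$.

(3) By (1), $p=s$. So $w'$ is $1$-connected but not $2$-connected, $|w'|=m\leq p$, and $\psi(w')\geq\psi_2(m)$. Write $m=\binom{s'+1}2+m'$ with $0\leq m'\leq s'$. Then $q\leq s'$.

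If $m'\leq1$, then $\gamma^1(m)=\gamma^2(m)=[s']+[m']$. By (2), $w'$ would equal this $2$-connected sequence, a contradiction. Hence $m'\geq2$. Using (2) again,
\[\psi(w)-\Psi(n)\leq\psi_1(m)-\psi_2(m)\leq\binom{m'}2\leq\binom{s'}2=m-s'-m'\leq p-q-2.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $d\geq3$, and let $w$ be either $(v_1,v_2,\dots)$ or $(v_2,v_3,\dots)$. Then $\psi(w)-\Delta_3\leq\Psi(|w|)$. Equality holds if and only if $\Delta_3=0$ and $w=\gamma^3(|w|)$.
\end{proposition}
\begin{proof}
Suppose $\psi(w)-\Delta_3\geq\Psi(|w|)$. The sequence $w$ is $2$-connected by Proposition \ref{prop:two}. Assume it is not $3$-connected. Then Lemma \ref{lem:greedy}(3) gives $\Delta_3\leq p-q-2$. For both choices of $w$, the number $p-q$ is the length of the final string of ones in $(v_n)$. So Theorem \ref{thm:three} shows that $w$ is $3$-connected, a contradiction.

Thus $w$ is $3$-connected, and Lemma \ref{lem:greedy}(2) forces $\Delta_3=0$ and $w=\gamma^3(|w|)$. These two conditions clearly give equality.
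\end{proof}

\begin{remark}
Proposition \ref{prop:two} alone would give the weaker bound $\psi_2$. For instance, $w=(2,3,1,1,1,0,\dots)$ is $2$-connected with $|w|=20$ and $\psi(w)=22$, whereas $\Psi(20)=21$.
\end{remark}

We turn to the examples. They develop Wang's example, recorded in \cite{cpr}, and those of Ozeki and Rossi \cite[Theorem 5.2]{or}. A related construction is used in \cite[Section 4]{ku} to realize Sally modules.

Let $B=k[x_1,x_2,x_3]$. A \emph{block} is a commutative associative graded $B$-algebra without unit, having a finite $B$-basis of elements of degree one or two. Some basis elements of degree one are \emph{marked}. Given blocks $N_1,\dots,N_h$, let
$$A=B\oplus N_1\oplus\dots\oplus N_h,\qquad N_iN_j=0\quad(i\neq j),$$
and let $R$ be the localization of $A$ at $A_+$. Since $A$ is finite and free over $B$, the ring $R$ is Cohen-Macaulay of dimension three.

Let $V$ be the $k$-span of the $x_i$ and the marked elements. Put $\Lambda=k[V]$ and $I=(V\oplus A_{\geq2})R$. If all basis elements of degree one are marked, then $I=\m$. Because $A_{n+1}=B_1A_n$ for $n\geq2$, we have $I^n=(\Lambda_n\oplus A_{\geq n+1})R$. Hence
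\begin{equation}\label{eq:length}
\ell(R/I^n)=\sum_{i\leq n}\dim_kA_i-\dim_k\Lambda_n.
\end{equation}

In all our examples $\Lambda=B\oplus\bigoplus_u\mu_u\mathfrak c_uu$, where $u$ runs over the basis elements of the blocks. Here $\mu_u\in B$ is a monomial, and $\mathfrak c_u$ is an ideal such that $B/\mathfrak c_u$ has a constant Hilbert polynomial $\varepsilon$. We call $\nu=\deg(\mu_uu)-1$ the \emph{level} of $u$ and $\varepsilon$ its \emph{defect}. For $n\gg0$, the summand $B$ contributes $\binom{n+2}3$ to \eqref{eq:length}, and $u$ contributes
\begin{multline*}
\binom{n+3-\deg u}3-\binom{n+1-\nu}2+\varepsilon\\
=\binom{n+2}3-(\deg u)\binom{n+1}2+\nu n-\binom\nu2+\varepsilon.
\end{multline*}
Therefore
\begin{equation}\label{eq:blocks}
e_2(I)=\sum_u\nu,\qquad e_3(I)=\sum_u\Big(\binom\nu2-\varepsilon\Big).
\end{equation}
Marked elements have level and defect zero. So, if $I=\m$, then also
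\begin{equation}\label{eq:blocks2}
g(\m)=\#\{u\mid\deg u=2\},\qquad\delta(\m)=\sum_{\deg u=2}(\nu-1).
\end{equation}

\begin{example}\label{ex:E}
Let $E$ be an Artinian standard graded $k$-algebra, and put
$$N(E)=\bigoplus_{n\geq1}x_1^{-(n-2)_+}B\otimes_kE_n\ \subseteq\ B[x_1^{-1}]\otimes_kE.$$
This is closed under multiplication, since $(n-2)_+$ is superadditive. Mark a basis of $E_1$. The marked elements generate $B\otimes_kE_+$. So there are $\dim_kE_{\nu+1}$ basis elements of degree two at each level $\nu\geq1$, all of defect zero. If $N(E)$ is the only block and $J=(x_1,x_2,x_3)R$, then
$$\m^{n+1}/J\m^n\cong\Lambda_{n+1}/B_1\Lambda_n\cong E_{n+1}\qquad(n\geq1).$$
For $E=k[y]/(y^{s+2})$ with $s\geq1$, we write $N(s)$. Its basis elements of degree two have levels $1,\dots,s$. We set $N(s)=0$ for $s\leq0$.
\end{example}

\begin{example}\label{ex:link}
Let $l\in\{2,3\}$ and $1\leq\nu\leq s_1,\dots,s_l$. We construct a block $N(s_1,\dots,s_l;\nu)$.

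Fix $i\leq l$. The monomial $x_1^{\nu-1}x_i^{s_i+1-\nu}$ involves at most two variables. Write it as $\xi^\beta\eta^{s_i-\beta}$, with variables $\xi,\eta$ and $0\leq2\beta\leq s_i$. For $1\leq n\leq s_i+2$, put
$$\mu_{i,n}=\xi^{\,\phi(n)}\eta^{\,(n-2)_+-\phi(n)},\qquad\phi(n)=\Big\lfloor\frac{\beta n}{s_i+2}\Big\rfloor.$$
Then $\mu_{i,1}=\mu_{i,2}=1$ and $\mu_{i,s_i+2}=x_1^{\nu-1}x_i^{s_i+1-\nu}$. We have $\phi(n+n')-\phi(n)-\phi(n')\in\{0,1\}$. Also, unless $n=n'=1$,
$$(n+n'-2)_+-(n-2)_+-(n'-2)_+\geq1.$$
Hence $\mu_{i,n+n'}/(\mu_{i,n}\mu_{i,n'})\in B$ whenever $n+n'\leq s_i+2$. In particular, all $\mu_{i,n}$ lie in $B$.

The basis of the block consists of elements $u_{i,n}$, for $i\leq l$ and $1\leq n\leq s_i+1$, and one further element $u$. The $u_{i,1}$ have degree one and are marked, and the others have degree two. Write $u_{i,s_i+2}=u$ for every $i$, and define
$$u_{i,n}u_{i,n'}=\frac{\mu_{i,n+n'}}{\mu_{i,n}\mu_{i,n'}}\,u_{i,n+n'}\qquad(n+n'\leq s_i+2).$$
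All other products of basis elements are zero. This multiplication is graded. It is associative because the coefficients in a triple product telescope.

We have $u_{i,1}^n=\mu_{i,n}u_{i,n}$. So $u_{i,2},\dots,u_{i,s_i+1}$ have levels $1,\dots,s_i$ and defect zero. For $u$ we have
$$\mu_u=x_1^{\nu-1},\qquad\mathfrak c_u=(x_1^{s_1+1-\nu},\dots,x_l^{s_l+1-\nu}).$$
Thus $u$ has level $\nu$. Its defect is $0$ if $l=3$, and $(s_1+1-\nu)(s_2+1-\nu)$ if $l=2$.
\end{example}

\begin{example}\label{ex:minus}
Let $N^-$ have the basis $y_1,y_2,u$, all of degree one, with $y_1,y_2$ marked. Put $y_i^2=x_iu$, and let all other products of basis elements be zero. Then $\mu_u=1$ and $\mathfrak c_u=(x_1,x_2)$. So $u$ has level zero and defect one.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $w=(v_1,v_2,\dots)$, the identities \eqref{eq:e} read $|w|=e_2(I)$ and $e_3(I)=\psi(w)-\Delta_3$. If $I$ is integrally closed and $w=(v_2,v_3,\dots)$, then \eqref{eq:e} and \eqref{eq:gdelta} give
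$$|w|=\delta(I),\qquad e_3(I)=\delta(I)+\psi(w)-\Delta_3.$$
Both inequalities now follow from Proposition \ref{prop:key}.

For the converse it suffices to treat $d=3$. Indeed, adjoining a power series variable to both $R$ and $I$ does not change the numerator of the Hilbert series. Expand $n$ as in \eqref{eq:greedy}.

If $\tau=0$, take the blocks $N(a-1)$, $N(b-1)$ and $N(c-1)$. If $\tau>0$, take the block $N(a-1,b-1,c-1;\tau)$. By \eqref{eq:blocks}, $e_2=n$ and $e_3=\Psi(n)$. Each additional copy of $N^-$ keeps $e_2$ and lowers $e_3$ by one.

For the last assertion, take $N(a)$, $N(b)$ and $N(c)$ if $\tau=0$, and take $N(a,b,c;\tau+1)$ if $\tau>0$. Then $I=\m$, and \eqref{eq:blocks} and \eqref{eq:blocks2} give
\begin{equation}\label{eq:extremal}
\delta(\m)=n,\qquad e_3(\m)=n+\Psi(n),\qquad g(\m)=a+b+c+\min\{\tau,1\}.
\end{equation}
Each additional copy of $N(1,1;1)$ keeps $I=\m$, keeps $\delta(\m)$, and lowers $e_3(\m)$ by one.
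\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The coefficient of $(z-1)^j$ in $\theta(z)$ is $\epsilon_j$, so (2) implies (1). If $e_3(I)\neq\epsilon_3$, then all three conditions fail, and the last assertion is Theorem \ref{thm:main}(2).

Suppose $e_3(I)=\epsilon_3$. By Proposition \ref{prop:key}, $\Delta_3=0$ and $(v_2,v_3,\dots)=\gamma^3(\delta(I))$. Then \eqref{eq:h2} shows that $\wt h_{IR_2}(z)-\theta(z)$ has degree at most two.

If all $\Delta_j$ vanish, then $\wt h_I=\wt h_{IR_2}$ by \eqref{eq:hstep}, and (1), (2) and (3) hold. Otherwise let $j$ be least with $\Delta_j>0$. Then \eqref{eq:hstep} gives $e_i(I)=\epsilon_i$ for $3\leq i<j$, and $e_j(I)=\epsilon_j+(-1)^j\Delta_j$. So all three conditions fail, and the sign is as stated.
\end{proof}

\section{Applications}\label{sec:applications}
We now compare Theorem \ref{thm:main} with \eqref{eq:SY}, and bring in the sectional genus and the reduction number.

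\medskip
{\bf I.} The following weaker form of Theorem \ref{thm:main}(2) has the same shape as \eqref{eq:SY}. Its proof uses $\delta(I)\leq\binom{g(I)}2$, which is Ozeki's bound \cite{oz} for $e_2(I)$ in terms of the sectional genus. We include a proof of that inequality in our setting.

\begin{corollary}\label{cor:simple}
Let $d\geq3$ and let $I$ be integrally closed. Then
$$e_3(I)\leq\frac{3+\sqrt{8\delta(I)+1}}6\,\delta(I)\leq\frac{g(I)+1}3\,\delta(I).$$
For each $g\geq1$, there is a ring with $g(\m)=g$ in which both are equalities for $I=\m$.
\end{corollary}
\begin{proof}
Write $\delta=\delta(I)$ and $g=g(I)$. If $\delta=0$, the inequalities say that $e_3(I)\leq0$, which holds by Theorem \ref{thm:main}. Let $\delta>0$ and expand it as in \eqref{eq:greedy}. We have $c\leq b\leq a$. If $\tau>0$, then $a\geq b>\binom c2+\tau\geq2\tau$, so $\frac{\tau+1}2\leq\frac{a+1}3$. Therefore
$$\delta+\Psi(\delta)=\frac{a+1}3\binom a2+\frac{b+1}3\binom b2+\frac{c+1}3\binom c2+\frac{\tau+1}2\,\tau\leq\frac{a+1}3\,\delta.$$
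By \eqref{eq:gdelta},
\begin{equation}\label{eq:tails}
\delta=\sum_{i\geq1}\sum_{n>i}v_n.
\end{equation}
Since $(v_n)_{n\geq1}$ is $1$-connected, the inner sum is at most $(g-i)_+$. Thus $\binom a2\leq\delta\leq\binom g2$, that is, $a\leq\frac12(1+\sqrt{8\delta+1})\leq g$. This gives both inequalities. The block $N(g)$ has $\delta(\m)=\binom g2$ and $e_3(\m)=\binom{g+1}3$, which gives equality.
\end{proof}

If $\delta(I)>0$, then $g(I)\geq2$, and so
$$\frac{g(I)+1}3\leq\frac{g(I)}2\leq\frac{e_2(I)-1}2.$$
The first inequality is strict for $g(I)>2$. Hence the last two bounds of \eqref{eq:SY} can be attained only when $\delta(I)=0$ or $(g(I),\delta(I))=(2,1)$.

\medskip
{\bf II.} Using $2$-connectedness in \eqref{eq:tails} gives all the possible pairs $(g(I),\delta(I))$.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $I$ be integrally closed with $g(I)=g$ and $\delta(I)=\delta$. If $\delta=0$, the required inequality is $g\geq0$, which follows from \eqref{eq:gdelta}.

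Let $\delta>0$. We saw above that $g\geq a$. The last index $p$ with $v_p\neq0$ satisfies $\binom p2\leq\delta$, so $p\leq a$. By $2$-connectedness, $\sum_{n>i}v_n$ is at most $g-2i$ if $v_i\geq2$, and at most $(a-i)_+$ if $v_i\leq1$. In both cases it is at most $(a-i)_++(g-a-i)_+$. So \eqref{eq:tails} gives
$$\delta\leq\binom a2+\binom{g-a}2.$$
It follows that $g-a\geq b$, and that $g-a>b$ if $c>0$.

For existence, note that an additional block $N(1)$ raises $g(\m)$ by one and changes neither $\delta(\m)$ nor $e_3(\m)$. Together with \eqref{eq:extremal}, this proves the last assertion. It also proves the existence statement when $c=0$. If $c>0$, put $m=\binom c2+\tau$, so that $m<b$. The block $N(a,b;m+1)$ has $\delta(\m)=\delta$ and $g(\m)=a+b+1$, and we add copies of $N(1)$ as before. Adjoining variables gives the examples for $d>3$.
\end{proof}

\medskip
{\bf III.} A bound on the reduction number brings Macaulay's growth conditions into play.

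\begin{proof}[Proof of Theorem \ref{thm:red}]
For a sequence $u=(u_n)_{n\geq1}$ with $u_n=0$ for $n\geq r$, put
$$\sigma(u)=\sum_n(n-1)u_n,\qquad D(u)=\sum_n(n-1)(r-1-n)u_n.$$
Then $2\psi(u)=(r-1)\sigma(u)-D(u)$. Call $u$ a \emph{Macaulay sequence} if $u_n=\dim_kE_{n+1}$ for a standard graded $k$-algebra $E$ with $E_{r+1}=0$. A sum of Macaulay sequences is again one, as is seen by taking fibre products over $k$.

Let $D_r(\delta)$ be the least value of $D(u)$ on the Macaulay sequences with $\sigma(u)=\delta$. One such sequence is $(\delta,\delta,0,\dots)$. The function $D_r$ is subadditive, and
$$2M_r(\delta)=(r-1)\delta-D_r(\delta).$$
By Example \ref{ex:E}, the value $M_r(\delta)$ is attained by a maximal ideal with $\delta(\m)=\delta$ and $r_J(\m)\leq r$.

Next we estimate $D_r(\delta)$ for large $\delta$. Let $m$ be least with $(r-2)\binom{m+r-1}r\geq\delta$, so that $m\sim(r!\,\delta/(r-2))^{1/r}$. Consider the algebras $E$ that agree with the polynomial ring in $m$ variables in degrees below $r$. As $\dim_kE_r$ varies, $\sigma(u)$ runs in steps of $r-2$ from a value $O(m^{r-1})=o(\delta)$ to a value at least $\delta$. By adding fewer than $r-2$ copies of $(1,1,0,\dots)$ to a suitable one of these sequences, we reach $\delta$ exactly. Hence
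$$D_r(\delta)\leq(1+o(1))\,(r-3)\frac{m^{r-1}}{(r-1)!}.$$
Conversely, let $u$ attain $D_r(\delta)$. Then $0\leq\delta-(r-2)u_{r-1}\leq D(u)=o(\delta)$, so $u_{r-1}\sim m^r/r!$. By Macaulay's theorem, $u_{r-2}\leq\binom{i+r-2}{r-1}$ implies $u_{r-1}\leq\binom{i+r-1}r$. Therefore
$$D_r(\delta)\geq(r-3)u_{r-2}\geq(1-o(1))\,(r-3)\frac{m^{r-1}}{(r-1)!}.$$
This proves the asymptotic formula. It also shows that
$$\beta_r=\frac12\max_{\rho\geq0}\,(D_r(\rho)-\rho)$$
is finite. The sequences $(\rho,\rho,0,\dots)$ show that $\beta_4=0$.

Finally, let $I$ be integrally closed with $r_J(I)\leq r$, and put $\delta=\delta(I)$. We work in $R_2$, keeping the letters $I$, $J$ and $k$. Apply Lemma \ref{lem:Q} to the Ratliff-Rush filtration, with $s=r-1$ and $K=I^r+J\wt{I^{r-1}}$. Since $J^{n-1}I^r=I^{r+n-1}$, we have $Q_n=0$ for $n\gg0$. The formula of that lemma then gives
\begin{equation}\label{eq:top}
\wt{I^r}=I^r+J\wt{I^{r-1}},\qquad v_n=0\quad(n\geq r).
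\end{equation}

Consider the standard graded algebra
$$\Gamma=\bigoplus_{n\geq0}(I^n+J\wt{I^{n-1}})/J\wt{I^{n-1}}$$
over the Artinian ring $\Gamma_0=R_2/J$. Extending the ideals of a composition series of $\Gamma_0$ gives a filtration of $\Gamma$. Its factors are cyclic modules over $\Gamma\otimes_{\Gamma_0}k$ generated in degree zero. So $u_n=\ell(\Gamma_{n+1})$ is a sum of Macaulay sequences, and hence is one itself.

By \eqref{eq:top}, the sequence $v-u$ is non-negative and vanishes in positions $n\geq r-1$, where $v=(v_n)_{n\geq1}$. Putting $\rho=\sigma(v-u)$, we get $D(v-u)\geq\rho$. Now \eqref{eq:e}, \eqref{eq:gdelta} and the subadditivity of $D_r$ give
$$(r-1)\delta-2e_3(I)\geq D(v)\geq D_r(\delta-\rho)+\rho\geq D_r(\delta)-D_r(\rho)+\rho\geq D_r(\delta)-2\beta_r.$$
This is the inequality $e_3(I)\leq M_r(\delta)+\beta_r$.
\end{proof}

\end{document}
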